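\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\db}{\bar\partial}

\title{Relative symplectic cohomology of circle bundles\\ via three action functionals}
\author{Claude}
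\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a symplectic hyperplane section of a closed monotone symplectic manifold, of degree smaller than the monotonicity constant. Jo and Kang expressed the relative symplectic cohomology over $\Z$ of the circle bundles around $D$ as a quotient of the quantum cohomology of $D$. We give a shorter proof. The action of a periodic orbit is the value of the Hamiltonian plus a convex combination of two other functionals that increase along Floer trajectories. This identity removes all orbits away from the circle bundle. The remaining Floer cylinders are found by the contraction principle and the implicit function theorem, without the compactness and gluing theorems of symplectic field theory. The computation also corrects one coefficient in the statement: spheres with maximal contact order $\kappa$ along $D$ enter with weight $\kappa^2$.
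\end{abstract}

\tableofcontents

\section{Introduction}

The relative symplectic cohomology $\SH_M^*(K)$ of Varolgunes \cite{Var21} is a Floer-theoretic invariant of a compact subset $K$ of a closed symplectic manifold $M$. It detects heaviness \cite{MSV24}, but it is hard to compute; see \cite{BSV22,DG26} for some known cases. Jo and Kang \cite{JK26} recently computed it over $\Z$ for the circle bundles in a Biran decomposition. From this they obtained infinite dimensional quasi-flats for the Hofer and spectral metrics. The purpose of this paper is to simplify their computation and to correct one coefficient in it.

The setting is that of \cite{JK26}. The closed symplectic manifold $(M^{2n},\omega)$ has an integral lift $[\omega]_\Z$ of its symplectic class, and $c_1^{TM}=\tau\omega$ on $\pi_2(M)$. The symplectic submanifold $D$ is Poincar\'e dual to $k[\omega]_\Z$, where $k$ is an integer with $0<k<\tau$. Restrictions to $D$ are written $\omega_D$ and $[\omega_D]_\Z$. Let $\pi:\widehat E\to D$ be the Hermitian normal bundle, with a connection form $\alpha$ satisfying $d\alpha=-k\pi^*\omega_D$. Biran's decomposition \cite{Bir01,Gir17} identifies the complement in $M$ of the skeleton of $M\setminus D$ with the open unit disk bundle $E\subset\widehat E$, on which
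\[
\omega=\pi^*\omega_D+\tfrac1k\,d(x\alpha),\qquad x(z)=|z|^2 .
\]
We put $x=1$ on the skeleton and $U_\rho=\{x<\rho\}$.

\subsection{Computation of relative symplectic cohomology}

Write $\omega(\pi_2(M))=m_M\Z$ with $m_M\ge0$, and consider the integers
\[
\kappa=km_M,\qquad \nu=(\tau-k)m_M .
\]
Let $\Gamma=\Z[T,T^{-1}]$ with $\deg T=2\nu$. If $m_M=0$, we take $\Gamma=\Z$, and every exponent of $T$ below is zero. With $\deg S=2$ and $\rho_\crit=k/\tau$, set
\[
\widehat\Gamma_\rho=\begin{cases}
\Gamma((S)) & \rho>\rho_\crit,\\
\Gamma[S,S^{-1}] & \rho=\rho_\crit,\\
\Gamma((S^{-1})) & \rho<\rho_\crit.
\end{cases}
\]
All completions are taken degree by degree. If $\nu=1$, let $N_1(M,D)$ be the signed number of unparametrized holomorphic spheres of area $m_M$ whose only intersection with $D$ is a contact of order $\kappa$ at a given generic point. Otherwise let $N_1(M,D)=0$. (If $D$ is disconnected, this is an element of $\mathrm H^0(D;\Z)$.) Define
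\begin{equation}\label{eq:e}
e_M=k[\omega_D]_\Z+\kappa^2N_1(M,D)\,T\in\QH^2(D;\Gamma).
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\rho<1$. As graded $\Z$-modules,
\[
\SH_M^*(\partial U_\rho)\cong\QH^{*+n}(D;\widehat\Gamma_\rho)/(e_M+S).
\]
\end{theorem}

\begin{remark}\label{rem:correction}
This is \cite[Theorem 1.1]{JK26}, under the same hypotheses, except that the coefficient of $N_1(M,D)T$ is printed there as $k$ instead of $\kappa^2$. The two statements coincide unless $N_1(M,D)\ne0$ and $\kappa\ge2$. In that case a correction is necessary: Proposition \ref{prop:false} refutes the printed formula by an argument independent of our proof.
\end{remark}

\subsection{The proof and earlier work}

We keep from \cite{JK26} the V-shaped Hamiltonians and the goal of exhibiting the Floer complex as a mapping cone. There are two things to do: discard the orbits away from $\partial U_\rho$, and count the cylinders between the remaining ones.

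In \cite[Sections 3.3--3.6]{JK26}, the first is done by examining continuation trajectories between four types of orbits case by case. This uses indices, asymptotic winding numbers, maximum principles and neck-stretching. We use instead the identity
\[
\A=(1-x)\A^0+x\A^1+H
\]
for the action of an orbit at level $x$. Here $\A^0$ and $\A^1$ are action functionals of two degenerate $2$-forms, and both increase along trajectories. Below a given action, a generator can therefore reach only orbits on which $H$ is bounded.

For the second, \cite{JK26} relies on the compactness and gluing theorems of symplectic field theory and on the counts of split trajectories in \cite{DL19b,BKK24}. We use none of these. We squeeze the support of the Hamiltonian vector field towards $D$. This is the same degeneration as neck-stretching, but seen inside a fixed almost complex manifold, so Gromov compactness suffices. Near $D$, Floer's equation becomes a scalar equation, which is a contraction in a weighted space. Existence, uniqueness, regularity and signs all come from this contraction.

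Several ideas are borrowed. Auxiliary action functionals of cut-off forms appear in \cite{MR23,RZ23}. Second filtrations on relative symplectic cohomology are used in \cite{BSV22,Gro25}. The squeezing is the contact Fukaya trick of \cite{TV23}. The list of contributing configurations, and the comparison of Floer cylinders with meromorphic sections through a scalar equation, are due to Diogo and Lisi \cite{DL19a,DL19b}. The resulting Gysin sequences are those of \cite{AK23,BKK24,JK26}. The general results that we use without proof are stated in Section \ref{sec:background}.

\section{Floer cohomology and holomorphic spheres}\label{sec:background}

\subsection{Relative symplectic cohomology}

Let $Z=\R\times\R/\Z$, with coordinate $\zeta=s+it$ and $\db=\partial_s+i\partial_t$. We identify $Z\cup\{\pm\infty\}$ with $\CP^1$. Our conventions are $dH=\omega(X_H,\cdot)$ and
\[
\A(\gamma,\bar\gamma)=\int\bar\gamma^*\omega+\int_0^1H(\gamma)\,dt,\qquad
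\partial_su+J(\partial_tu-X_H)=0 ,
\]
where cappings $\bar\gamma$ of equal area are identified. Inputs are at $s=-\infty$, so the boundary operator and monotone continuation maps increase the action. We write $\ev_\pm(u)=\lim_{s\to\pm\infty}u(s,0)$.

Let $H_1\le H_2\le\cdots$ be negative on $K$, and converge to $0$ on $K$ and to $\infty$ elsewhere. As in \cite{JK26},
\begin{equation}\label{eq:SH}
\SH_M^*(K)=\mathrm H^*\Big(\varprojlim_{b\to\infty}\varinjlim_{i\to\infty}\CF^*_{<b}(H_i)\Big),
\end{equation}
where $\CF_{<b}$ is the quotient complex generated over $\Z$ by the capped orbits of action less than $b$. Also as in \cite{JK26}, we use the Morse--Bott model \cite{Fra04,BO09}. Its generators are critical points of Morse functions on the manifolds of capped orbits. Its trajectories are strings of Floer cylinders joined by upward gradient lines.

\subsection{Morse data and holomorphic spheres}

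Let $Y=\partial E$. Fix a Morse--Smale gradient flow on $D$, and write $|p|$ for the Morse index. Spheres in $D$ satisfy $c_1^{TD}=(\tau-k)\omega$. We need the following standard facts.

\begin{enumerate}[(F1)]
\item The flow lifts to a Morse--Smale flow on $Y$ with two critical points $\check p,\hat p$ over each critical point $p$, of indices $|p|$ and $|p|+1$. The manifolds $W^u(\hat p)$ and $W^s(\check p)$ are sections of $Y$ over $W^u(p)$ and $W^s(p)$. The maps $p\mapsto\check p$ and $\hat p\mapsto p$ give, up to sign, an exact sequence of Morse complexes
\[
0\to\CM^*(D)\to\CM^*(Y)\to\CM^{*-1}(D)\to0 .
\]
It induces the classical Gysin sequence \cite{Oan08}.

\item Let $J_D$ be a generic compatible almost complex structure on $D$. Suppose that $p$ is joined to $q$ by a chain of flow lines and $J_D$-holomorphic spheres, of total Chern number $c$, and put $I=|q|-|p|+2c$. Then $I\ge0$, with equality only for a constant chain. If $c>0$, then $I\ge2$. In that case $I=2$ only if the chain is unbroken and has a single sphere $v$, which is simple, with $v(-\infty)\in W^u(p)$ and $v(+\infty)\in W^s(q)$. We call such $v$ \emph{rigid}. Rigid spheres are regular and finite in number up to translation in $Z$. No sphere of Chern number one passes through a critical point. These are the dimension counts for simple chains in a monotone manifold, see \cite[Chapter 6]{MS12}.

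\item Quantum multiplication by $k[\omega_D]_\Z$ is the sum of the cup product and the map induced by
\[
\delta(p)=\sum_q\ \sum_{v\text{ rigid}}\sgn(v)\,k\omega(v)\,q\,T^{\omega(v)/m_M}.
\]
This is the Morse model of the quantum product \cite{PSS96} together with the divisor axiom.

\item Let $U=U_{x_4}$ for some $x_4<1$. Let $J$ be compatible with $\omega$, equal on $\overline U$ to the structure $i\oplus J_D$ of $\widehat E$ given by the connection, and generic elsewhere. If $\nu=1$, the spheres defining $N_1(M,D)$ at a critical point $p$ form a finite regular set $\mathcal N(p)$. Indeed, they have minimal area, and by (F2) they leave $\overline U$. So transversality with tangency conditions \cite[Section 6]{CM07} applies.

\item Gromov compactness holds for $C^0$-convergent almost complex structures on a compact target \cite{IS00}. That is, curves of bounded area and fixed topological type, whose domains do not degenerate at the boundary, have a subsequence converging to a stable holomorphic curve. The convergence is in $C^0$, and in $W^{1,r}_{\rm loc}$ away from the nodes for all $r<\infty$.
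\end{enumerate}

\section{The Floer complex of a circle bundle}

\subsection{Acceleration data}

Fix $0<x_0<\rho<x_1<x_2<x_3<x_4<1$, and take $U$ and $J$ as in (F4). Choose a smooth function $h:[0,1]\to[0,\infty)$ with $h(\rho)=0$ and
\begin{gather*}
kh'=-1\text{ on }[0,x_0],\qquad h''>0\text{ on }(x_0,x_1),\qquad kh'(x_1)=1,\\
h''<0\text{ on }(x_1,x_2),\qquad h'=0\text{ on }[x_2,1].
\end{gather*}
For a large integer $L$, put
\[
H_i=\mu_ih(x)-\tfrac1i,\qquad \mu_i=Li+\tfrac12 .
\]
The flow of $H_i$ turns the fibers $-k\mu_ih'(x)$ times per unit time. Its $1$-periodic orbits are the points of $D$, the points of $\{x\ge x_2\}$, and fiber circles traversed $m$ times at the levels where $-k\mu_ih'=m\in\Z$. Orbits in $\{x_0<x<x_1\}$ are called \emph{lower}; they have type III in \cite{JK26}. They form one Morse--Bott family $Y_m\cong Y$ for each $|m|<\mu_i$.

Every capping is a fiber disk or a constant disk, summed with a class $A\in\pi_2(M)$. For a critical point $\tilde p\in\{\check p,\hat p\}$ on $Y_m$, we denote the corresponding generator by
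\[
\tilde p\,T^aS^l,\qquad\text{where }\ \omega(A)=am_M,\quad l=m+\kappa a .
\]
Thus $l$ is the intersection number of the capping with $D$. The degree of this generator is
\begin{equation}\label{eq:degree}
|\tilde p|-n+2m+2c_1^{TM}(A)=|\tilde p|-n+2\nu a+2l .
\end{equation}

Given constants $R_i\gg K_i\gg0$, increasing in $i$, choose a diffeomorphism $\chi_i$ of $[0,1]$ with
\[
\chi_i(x)=xe^{2K_ix-2R_i}\text{ on }[0,x_3],\qquad \chi_i(x)=x\text{ near }[x_4,1],\qquad \chi_i'\le\frac2{x_4-x_3}.
\]
It acts on $M$ by $z\mapsto\sqrt{\chi_i(x)/x}\,z$, and $J_i=\chi_i^*J$ is compatible with $\omega$. Continuation maps are defined by $(H_s,\chi_s^*J)$. Here $H_s$ and $\chi_s$ run monotonically through the convex combinations of the data for $i$ and $i+1$. By rescaling $s$, we can make these homotopies as slow as we wish.

These data need a small perturbation before Floer complexes are defined. We add to $H_i$ a small multiple of a function $f$ that vanishes for $x\le x_1$, is a function of $x$ with positive derivative for $x_1<x\le x_3$, and is Morse on the rest of $M$. We also replace the almost complex structures by nearby generic $t$-dependent ones.

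The choices are made in this order: $L$, the $K_i$, the $R_i$, the speeds of the homotopies, and the perturbations. Each choice is subject to finitely many conditions.

\subsection{Three action functionals}

Choose smooth nondecreasing functions $\beta_0,\beta_1:[0,1]\to[0,1]$ with
\[
\beta_0=0\text{ on }[0,x_2],\quad \beta_0(x)=x\text{ on }[x_3,1],\qquad
\beta_1=0\text{ near }0,\quad \beta_1=1\text{ on }[x_0,1].
\]
The closed forms
\begin{equation}\label{eq:forms}
\omega_j=\pi^*\omega_D+\tfrac1k\,d(\beta_j\alpha)=(1-\beta_j)\,\pi^*\omega_D+\tfrac1k\beta_j'\,dx\wedge\alpha
\end{equation}
extend to $M$, by $\omega$ for $j=0$ and by zero for $j=1$. Both are cohomologous to $\omega$, because $\omega-\omega_0$ has a primitive supported in $\{x\le x_3\}$ and $k\omega_1$ is a Thom form of $D$. For $H=\mu h+\mathrm{const}$, define
\[
\A^0(\gamma,\bar\gamma)=\int\bar\gamma^*\omega_0,\qquad
\A^1(\gamma,\bar\gamma)=\int\bar\gamma^*\omega_1+\frac\mu k\int_0^1\big(1-\beta_1(x(\gamma))\big)\,dt .
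\]

\begin{lemma}\label{lem:three}
\begin{enumerate}[(a)]
\item On a capped orbit at level $x$, the values of $\A^0$ and $\A^1$ lie in $\frac1{2k}\Z$, and
\begin{equation}\label{eq:key}
\A=(1-x)\A^0+x\A^1+H .
\end{equation}
On $\tilde p\,T^aS^l$ we have $\A^0=am_M$ and $\A^1=l/k$.
\item For the unperturbed data, $\A$, $\A^0$ and $\A^1$ are nondecreasing along all Floer and continuation cylinders.
\item For small perturbations, the boundary operators and continuation maps decrease none of the three.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fiber circle we have $\A^0=\omega(A)$, $\A^1=\omega(A)+m/k$ and $\A=\omega(A)+xm/k+H$. The same formulas hold with $m=0$ for constant orbits in $\{x\ge x_2\}$. On $D$ we have $x=0$, $\A^0=\omega(A)$ and $\A^1=\omega(A)+\mu_i/k$. This proves (a).

We have $\omega_0(X_H,\cdot)=0$ and $\omega_1(X_H,\cdot)=\frac\mu k\,d(1-\beta_1)$. Since $\mu$ is nondecreasing in $s$,
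\[
\frac d{ds}\A^j(u(s,\cdot))\ge\int_0^1\omega_j(\partial_su,\partial_tu-X_H)\,dt=\int_0^1\omega_j\big(\partial_su,(\chi_s^*J)\partial_su\big)\,dt .
\]
The last integrand is nonnegative by \eqref{eq:forms}. This proves (b).

The forms $\omega_j(X_f,\cdot)$ are exact, so perturbing $H$ only adds a small Hamiltonian term to $\A^j$. Perturbing the almost complex structure produces an error bounded by a small multiple of the energy. For fixed $i$, the energy of trajectories of index at most one is bounded, since $M$ is monotone. Hence (b) holds along these trajectories up to an arbitrarily small error. The discreteness in (a) now gives (c).
\end{proof}

We say that a capped loop lies in the \emph{$i$-th window} if
\[
\A^0\ge-i,\qquad\A^1\ge-i,\qquad\A\le i .
\]

\begin{lemma}\label{lem:window}
If $L$ is large, the following hold for every $i$.
\begin{enumerate}[(a)]
\item Every capped orbit of $H_i$ or $H_{i+1}$ in the $i$-th window is lower and has $|m|\le\mu_i-2$. Only finitely many pairs $(a,l)$ occur.
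\item For $H_i\le H_s\le H_{i+1}$, every loop in the $i$-th window meets $\{x<x_3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:key}, an orbit in the window has $H\le2i$, hence $h(x)\le3/L$. For large $L$ it is therefore lower. As $H\ge-1$, we also get
\[
(1-x)(\A^0+i)+x(\A^1+i)\le3i .
\]
Both terms are nonnegative. This bounds $a$ and $l$, and gives $|m|=k|\A^1-\A^0|\le3ki/\min(x_0,1-x_1)$, proving (a). A loop in $\{x\ge x_3\}$ has $\A=\A^0+\max H_s$ by Stokes' theorem, and $\max H_s>2i$. This proves (b).
\end{proof}

Consider trajectories of the boundary operator of $H_i$, or of the continuation map from $H_i$ to $H_{i+1}$, between two generators in the $i$-th window. Let the perturbation tend to zero. By the proof of Lemma \ref{lem:three}(c), every limiting loop lies in the window. In particular, breaking occurs only at lower orbits, where the unperturbed Hamiltonians are Morse--Bott. The limit is thus a string of cylinders for the unperturbed data between lower orbits, joined by possibly broken flow lines in $Y$, and possibly carrying sphere bubbles. We call any such string between the two generators a \emph{limit trajectory}. The rest of this section determines them.

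\subsection{Restrictions on trajectories}

From now on we fix $i$, use the unperturbed data, and replace each cylinder $u$ by $\chi_s\circ u$. It is then $J$-holomorphic outside $U$, and in $U\subset\widehat E$ it satisfies
\begin{equation}\label{eq:floer}
\partial_su+J\partial_tu=-2\pi F(\log|u|)\,u,\qquad
F\big(\tfrac12\log\chi_s(x)\big)=-k\mu_sh'(x)-\tfrac1{4\pi}\partial_s\log\chi_s(x).
\end{equation}
The right-hand side of the equation is a vertical vector. Hence $\pi\circ u$ is $J_D$-holomorphic on $u^{-1}(U)$, and intersections with $D$ are positive by the similarity principle. For slow homotopies we have
\begin{equation}\label{eq:F}
|F|\le\mu_{i+1}+1,\qquad |F'|=O(1/K_i).
\end{equation}
For the pair $(H_i,J_i)$, increasing $R_i$ only translates the graph of $F$ to the left.

By \emph{squeezing} we mean letting $R_i,R_{i+1}\to\infty$, with homotopies so slow that $\max_x|\partial_s\log\chi_s|$ tends to zero in $L^2(\R)\cap L^\infty(\R)$.

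\begin{lemma}\label{lem:compact}
Under squeezing, any sequence of cylinders $u_j$ with ends in the $i$-th window has a Gromov convergent subsequence. The limit is a chain of $J_D$-holomorphic spheres in $D$ from $\lim\pi\,\ev_-(u_j)$ to $\lim\pi\,\ev_+(u_j)$, with trees of $J$-holomorphic spheres in $M$ attached.
\end{lemma}

\begin{proof}
The Floer energy and $\chi_s'$ are uniformly bounded, so $\int|\partial_su_j|^2$ is bounded in the metric of $J$. The right-hand side of \eqref{eq:floer} tends to zero uniformly. Thus (F5) applies to the graphs of any translates of the $u_j$ over compact subcylinders. It gives a $J$-holomorphic cylinder with bubble trees attached.

By Lemma \ref{lem:window}(b) and $\chi_s(x_3)\to0$, this cylinder meets $D$ on every circle $\{s\}\times S^1$ that contains no bubbling point. These intersections cannot all be isolated, so the cylinder lies in $D$.

Each bubble absorbs a definite amount of energy. After passing to a subsequence, there are therefore finitely many sequences of points in $Z$ such that $u_j$ approaches $D$ uniformly outside disks of any fixed radius around them. Outside these disks, $\pi\circ u_j$ is holomorphic with bounded energy. Gromov compactness in $D$ provides the chain.
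\end{proof}

\begin{prop}\label{prop:list}
After sufficient squeezing, consider a limit trajectory from $\tilde p\,T^{a_0}S^{l_0}$ to $\tilde q\,T^{a_0+a}S^{l_0+l}$. It has no bubbles. If $a=l=0$, its cylinders lie in fibers of $U\setminus D$. Otherwise it belongs to the boundary operator, $\tilde p=\hat p$, $\tilde q=\check q$, and it has exactly one nontrivial cylinder $u$. This cylinder satisfies $\ev_-(u)\in W^u(\hat p)$, $\ev_+(u)\in W^s(\check q)$, and one of the following.
\begin{enumerate}[(A)]
\item $l=0$, $u$ lies in $U\setminus D$, and $\pi\circ u$ is a rigid sphere.
\item $(a,l)=(0,1)$, $p=q$, and $u$ lies in the fiber over $p$ and has one simple zero.
\item $(a,l)=(1,0)$, $\nu=1$, $p=q$, and $u$ is Gromov close to a sphere $w\in\mathcal N(p)$ attached to the constant cylinder at $p$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:three}, each cylinder raises $(a,l)$ by a pair of nonnegative integers. The second is its intersection number with $D$. The pair is nonzero for a nontrivial Floer cylinder, and a bubble raises both entries. So the number of components is bounded.

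If all cylinders lie in $U$, their projections and those of the flow lines form a chain from $p$ to $q$ as in (F2). Suppose instead that some cylinder leaves $U$ along a squeezing sequence. Then Lemma \ref{lem:compact} gives such a chain in the limit, with a nonconstant sphere attached. Let $a_Dm_M$ be the area of the chain. Then $a_D\le a$, and the inequality is strict in the second situation. By \eqref{eq:degree},
\begin{equation}\label{eq:index}
I+2\nu(a-a_D)+2l=|q|-|p|+2\nu a+2l\le2 ,
\end{equation}
with equality only for the boundary operator and only from $\hat p$ to $\check q$.

The three terms on the left are nonnegative. A bubble in the limit trajectory would make each of the last two at least $2$, so there is none. If $a=l=0$, all cylinders lie in $U\setminus D$ and have constant projection. Otherwise (F2) shows that one of the three terms is $2$ and the others vanish. The first term gives (A) and the third gives (B).

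If it is the second term, then $\nu=a=1$ and the chain is constant. A single sphere $w$ of area $m_M$ is attached at $p$, and it is not contained in $D$. The cylinders miss $D$, so by positivity of intersections $w$ meets $D$ only at the attaching point. The contact order there is $w\cdot D=\kappa$. This is (C).
\end{proof}

\subsection{Floer cylinders in the line bundle}

Let $u$ be a cylinder in $U$ from $Y_{m_-}$ to $Y_{m_+}$. Its projection extends to a sphere $v$, and the connection makes $v^*\widehat E$ a holomorphic line bundle. There is a unique meromorphic section $\sigma$ with the same zeros in $Z$ as $u$, no poles in $Z$, and $\sigma(+\infty)=\ev_+(u)$. Its order at $-\infty$ is $m_--m_+$. Write
\[
u=e^{2\pi im_+t+\phi}\sigma,\qquad \ell=\log|\sigma|-y_+,\qquad F_+(y)=F(y_++y)-m_+,
\]
where $\phi\to0$ at $+\infty$ and $y_+$ is the value of $\log|z|$ on $Y_{m_+}$. Then \eqref{eq:floer} becomes
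\begin{equation}\label{eq:scalar}
\db\phi+2\pi F_+(\re\phi+\ell)=0 .
\end{equation}
For $(H_i,J_i)$ this equation does not depend on $R_i$. We solve it in the space
\[
\W=\{\phi\mid e^s\phi\in W^{1,4}(Z,\C)\}.
\]

Nothing is lost by this choice. At either end, the limiting linear equation is $\db\phi+2\pi F'\re\phi=0$ with a small constant $F'<0$. Its modes grow like $e^{\lambda s}$, where $\lambda=0$, or $\lambda=-2\pi F'>0$, or $\lambda$ is close to $2\pi\Z\setminus\{0\}$. No $\lambda$ lies in $[-2,0)$, so the exponential convergence of $u$ implies $\phi=O(e^{-2s})$ at $+\infty$. At $-\infty$, the function $\phi$ grows at most linearly. Hence $\phi\in\W$. For the same reason, the linearized Floer operator $D_u$ with weight $e^s$ has the same kernel and cokernel as the Morse--Bott problem with $\ev_+$ fixed.

Put $\Xi(\zeta)=(1-e^{-2\pi\zeta})^{-1}$. This coordinate on $\CP^1$ takes the values $0,\infty,1$ at $\zeta=-\infty,0,+\infty$. We need three kinds of sections, the last of which will serve as a model in Section \ref{sec:leaving}:
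\begin{enumerate}[(A)]
\item $v$ is rigid and $\sigma$ has no zeros or poles in $Z$, so $m_--m_+=k\omega(v)$;
\item $v$ is constant and $\sigma=\Xi^{-1}\sigma(+\infty)$, so $m_--m_+=-1$;
\item $v$ is constant and $\sigma=\Xi^{\kappa}\sigma(+\infty)$, so $m_--m_+=\kappa$.
\end{enumerate}

\begin{lemma}\label{lem:scalar}
Let $K_i$ be large and $|m_\pm|\le\mu_i-2$.
\begin{enumerate}[(a)]
\item Let $\ell:Z\to[-\infty,\infty]$ be measurable, with $\ell=O(e^{-2\pi s})$ at $+\infty$. Then \eqref{eq:scalar} has exactly one solution $\phi\in\W$, and $\|\phi\|_\W\le C\|e^sF_+(\ell)\|_{L^4}$. The operators $\db+2\pi\theta F_+'(\re\phi+\ell)\re$ on $\W$ are uniformly invertible for $\theta\in[0,1]$.
\item For $(H_i,J_i)$ and $\sigma$ as in (A), (B) or (C), the resulting map $u$ converges to an orbit in $Y_{m_-}$ at $-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\db:\W\to e^{-s}L^4$ is invertible because $1\notin2\pi\Z$. The function $F_+(\ell)$ lies in $e^{-s}L^4$. By \eqref{eq:F}, the map $\phi\mapsto-2\pi\db^{-1}F_+(\re\phi+\ell)$ is a contraction of $\W$. The same estimate applies to the linear operators. This proves (a).

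For (b), let $\langle\cdot\rangle$ denote the mean over $t$. On functions of mean zero, $\db$ has an inverse that is bounded on $L^\infty$. Hence $|\phi-\langle\phi\rangle|\le C$. Also $\langle|\ell-\langle\ell\rangle|\rangle\le C$. Up to translation there are finitely many functions $\ell$ to consider, and $C$ is independent of $K_i$. So the mean $y(s)=\langle\re\phi+\ell\rangle$ satisfies
\[
y'=\langle\ell\rangle'-2\pi F_+(y)+O(1/K_i).
\]
The function $\ell$ is superharmonic in cases (A) and (C), and subharmonic in case (B). Hence $m_++\langle\ell\rangle'/2\pi$ stays between its limits $m_-$ and $m_+$.

Consider the interval around $0$ on which $F_++m_+$ decreases from $\mu_i-1$ to $1-\mu_i$. For large $K_i$, we have $y'<0$ at its left endpoint and $y'>0$ at its right endpoint. Since $y(+\infty)=0$, the function $y$ stays in this interval. The negative end of $u$ therefore stays in a compact subset of $\widehat E\setminus D$ and has bounded derivative. Its action is bounded, so it has finite energy and converges to an orbit. This orbit has winding number $m_-$, and it is lower because its level lies in the interval.
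\end{proof}

We next fix orientations. Near its ends, trivialize $u^*TM$ by a frame of $TD$ and by the vertical vector $u$. Let $D_u^\theta$ be the operator $D_u$ with its term $2\pi F'\re$ multiplied by $\theta\in[0,1]$. With weight $e^s$, these operators are all Fredholm. The operator $D_u^0$ has complex linear asymptotics, and so has a complex orientation. This orients the fibers of $\ev_+$ on the space of cylinders. We orient the target $Y$ by its fiber and its base. The same rule applies to cappings and is preserved by linear gluing. Hence it gives the usual coherent orientations, for a particular choice of generators of the orientation lines.

\begin{prop}\label{prop:inside}
After sufficient squeezing, the following hold in the $i$-th window.
\begin{enumerate}[(a)]
\item The cylinders in $U\setminus D$ over the translates of a rigid sphere $v$ form a regular family $S^1\times Z$. Here $S^1$ rotates the fibers and $Z$ translates the domain. Its orientation is $\sgn(v)$ times the product orientation.
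\item The same holds, with sign $+1$, for the cylinders in a given fiber with one simple zero.
\item For each point of $Y_m$, exactly one continuation cylinder in a fiber of $U\setminus D$ ends there. It is regular, has sign $+1$, and satisfies $\ev_-=\ev_+$ in $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a) and (b), Lemma \ref{lem:scalar} gives one cylinder for each $\sigma$. Its size is proportional to $e^{-R_i}$, so it lies in $U$ for large $R_i$.

The operator $D_u^\theta$ is triangular, and its horizontal block is the operator of $v$. In (a), the vertical block is invertible for all $\theta$ by Lemma \ref{lem:scalar}(a). In (b), the vertical block has index two. A kernel element vanishing at the zero of $u$ is $\psi u$ with $\psi\in\W$, and so is trivial by the same lemma. Thus evaluation at the zero identifies the kernel with the fiber, for all $\theta$. Translations are mapped complex linearly under this identification. This gives regularity and the signs.

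In (c) we have $\ell=0$. The unique solution is real and independent of $t$, since one obtains such a solution by solving an ordinary differential equation backwards from $+\infty$. In the original coordinate, this equation says that $dx/ds$ is a positive multiple of $m+k\mu_sh'(x)$. That quantity is negative at $x_0$ and positive at $x_1$. So the solution stays between these levels and starts on $Y_m$. Regularity and the sign follow as in (a).
\end{proof}

\subsection{Floer cylinders leaving the disk bundle}\label{sec:leaving}

This subsection is needed only when $\nu=1$.

\begin{prop}\label{prop:outside}
Let $w\in\mathcal N(p)$ and let $R_i$ be large. Consider the cylinders in $M\setminus D$ from $Y_{m_++\kappa}$ to $Y_{m_+}$ that are close to $w$ as in Proposition \ref{prop:list}(C) and satisfy $\pi\,\ev_-\in W^u(p)$ and $\pi\,\ev_+\in W^s(p)$. They form a regular family $S^1\times Z$, where $Z$ translates the domain. Along $S^1$, both $\ev_-$ and $\ev_+$ wind $\kappa$ times around the fiber. The orientation is $\sgn(w)$ times the product orientation.
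\end{prop}

\begin{proof}
Choose a coordinate $\xi$ on $\CP^1$ such that $w(0)=p$, the disk $|\xi|\le2$ is mapped into $U$, and $w$ is an immersion at $2$ and $\infty$. On that disk, $w=\xi^\kappa g_0$ for a holomorphic disk $g_0$ in $\widehat E\setminus D$. Take small codimension two disks $Q_2$ and $Q_\infty$ transverse to $w$ at $w(2)$ and $w(\infty)$, with complex tangent spaces there.

\medskip
\noindent\emph{Step 1: a normal form.} Let $u$ be one of the cylinders. Since $w$ is simple, there are a unique translate of $u$ and a unique small $\varepsilon\in\C^*$ with the following property: in the coordinate $\xi=\varepsilon\,\Xi(\zeta)$, the map $u$ is $C^0$-close to $w$ and sends $2$ and $\infty$ to $Q_2$ and $Q_\infty$. The ends of the cylinder are now at $\xi=0$ and $\xi=\varepsilon$.

Define $\phi\in\W$ by $\db\phi=2\pi(m_+-F(\log|u|))$, reading $F$ as zero outside $U$. Put $\phi_0=\phi|_{\zeta=0}$ and
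\[
G=e^{2\pi im_+t+\phi-\phi_0},\qquad u=G\,\xi^\kappa g\quad\text{on }|\xi|\le2 .
\]
Then $g$ is $J$-holomorphic and has no zeros. At the two punctures it has winding number zero and at most polynomial growth. So it extends to a holomorphic disk in $\widehat E\setminus D$. We have
\begin{equation}\label{eq:ev}
\ev_+(u)=\varepsilon^\kappa e^{-\phi_0}g(\varepsilon),
\end{equation}
and $\phi$ solves \eqref{eq:scalar} with
\begin{equation}\label{eq:ell}
\ell=\kappa\log|\Xi|+\log|g(\varepsilon\Xi)|-\log|g(\varepsilon)|\ \text{ for }|\varepsilon\Xi|\le1,\qquad \ell=+\infty\ \text{ elsewhere}.
\end{equation}
Since $F$ is bounded, $\phi$ is uniformly H\"older continuous near $\zeta=0$. As $R_i\to\infty$, the disk $|\xi|\ge1$ shrinks to $\zeta=0$, so $G\to1$ on it. Hence $g\to g_0$ on $1\le|\xi|\le2$, and then on the whole disk by the maximum principle.

\medskip
\noindent\emph{Step 2: solving for given $\varepsilon$.} Conversely, take a holomorphic disk $g$ on $|\xi|\le1$ near $g_0$, and a small $\varepsilon\in\C$. Define $\ell$ by \eqref{eq:ell}. Lemma \ref{lem:scalar}(a) gives $\phi$, and hence $G=G_{g,\varepsilon}$. For $\varepsilon=0$ this is the model solution (C).

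The function $\phi$ is uniformly bounded near $\zeta=0$, and $F$ vanishes for large arguments. So the equation involves $\ell$ only on a fixed disk $|\Xi|\le C$. Outside this disk $G$ is holomorphic, with value $1$ at $\Xi=\infty$. On the disk, $\ell$ depends smoothly on $(g,\varepsilon)$, including at $\varepsilon=0$. The model solution is regular, so $\phi$ also depends smoothly on $(g,\varepsilon)$, and its negative end remains on $Y_{m_++\kappa}$. In particular, the restriction of $G_{g,\varepsilon}$ to the circle $|\xi|=1$, where $1/\Xi=\varepsilon/\xi$, is smooth in $(g,\varepsilon)$ and equals $1$ for $\varepsilon=0$.

It remains to find $J$-holomorphic disks $g$ on $|\xi|\le1$ and $u'$ on $|\xi|\ge1$ such that
\begin{equation}\label{eq:match}
\begin{gathered}
u'=G_{g,\varepsilon}\,\xi^\kappa g\ \text{ on }|\xi|=1,\\
u'(2)\in Q_2,\quad u'(\infty)\in Q_\infty,\quad \pi g(0)\in W^u(p),\quad \pi g(\varepsilon)\in W^s(p).
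\end{gathered}
\end{equation}
This is a smooth family of Fredholm problems on fixed Banach manifolds of disks. For $\varepsilon=0$ it describes spheres with contact order $\kappa$ at $p$, with the parametrization fixed by $Q_2$ and $Q_\infty$. By (F4), $w$ is a regular isolated solution. The implicit function theorem gives exactly one nearby solution for each small $\varepsilon$.

For $\varepsilon\ne0$, the maps $u'$ and $G\xi^\kappa g$ fit together to a cylinder $u_\varepsilon$. It solves \eqref{eq:floer} for exactly one value of $R_i$, namely the one that puts the point \eqref{eq:ev} on $Y_{m_+}$. By Step 1, we obtain every cylinder in question exactly once up to translation.

The right-hand side of \eqref{eq:ev} is $\varepsilon^\kappa$ times a smooth nonvanishing function of $\varepsilon$. For fixed large $R_i$, the admissible $\varepsilon$ therefore form a small circle around $0$, along which $\ev_+$ winds $\kappa$ times. So does $\ev_-$, because the paths $u_\varepsilon(\cdot,\frac12)$ join $\ev_-$ to $\ev_+$ in $U\setminus D$ near the fiber over $p$.

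\medskip
\noindent\emph{Step 3: regularity and sign.} Consider $D^\theta_u$ at $u=u_\varepsilon$, on sections tangent to $Q_\infty$ at $\xi=\infty$. It has index zero. As in Step 1, a solution on $|\xi|\le1$ can be written as $G\xi^\kappa\dot g+\psi u$. Here $\dot g$ solves the linearized Cauchy--Riemann equation at $g$ with $\dot g(\varepsilon)=0$, and $\psi\in\W$ solves
\[
\db\psi+2\pi\theta F'\re\psi=-2\pi\theta F'\,(d\log|z|)(\dot g).
\]
The right-hand side is supported in $|\xi|\le C|\varepsilon|$, and is bounded there by a constant times $|\varepsilon|\,|\Xi-1|\,\|\dot g\|$. Lemma \ref{lem:scalar}(a) gives $\|\psi\|_\W=O(|\varepsilon|)\|\dot g\|$.

Thus the matching problem on $|\xi|=1$ for $D^\theta_u$ converges as $\varepsilon\to0$, uniformly in $\theta$. The limit is the linearized problem at $w$ with $\dot g(0)=0$ and the condition at $Q_\infty$. If only $\pi g(0)$ is fixed, the kernel at $w$ is spanned over $\C$ by the reparametrizations $\xi\partial_\xi$ and $\xi^2\partial_\xi$. The vertical part of $\dot g(0)$ and the condition at $Q_\infty$ map this kernel isomorphically and complex linearly to $\C^2$. So the limit is invertible with sign $\sgn(w)$. The same then holds for small $\varepsilon$ and all $\theta$.

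Consequently, $\ev_+$ is a local diffeomorphism of sign $\sgn(w)$ from the space of cylinders modulo $Z$ to $Y$. Finally, $\pi\,\ev_-=\pi g(0)$ is $C^1$-close to $\pi\,\ev_+=\pi g(\varepsilon)$. So the conditions at $W^u(p)$ and $W^s(p)$ are transverse, with the same sign as for $W^u(p)\cap W^s(p)$.
\end{proof}

\subsection{The boundary operator}

Let $C=\CM(Y)\otimes\Gamma[S,S^{-1}]$, graded by \eqref{eq:degree}, and let $d_Y$ be the Morse differential.

\begin{theorem}\label{thm:boundary}
Between generators in the $i$-th window, the continuation map is the identity. The boundary operator has the matrix coefficients of the $\Gamma[S,S^{-1}]$-linear map $d_C$ on $C$ given by
\[
d_C\check p=d_Y\check p,\qquad
d_C\hat p=d_Y\hat p\pm\big(\delta(p)+\kappa^2N_1(M,D)\,Tp-Sp\big)^{\vee}.
\]
Here $\vee$ replaces each $q$ by $\check q$. The sign is the one with which $d_Y$ induces the cup product with $k[\omega_D]_\Z$ in the Gysin sequence.
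\end{theorem}

\begin{proof}
By Propositions \ref{prop:list}, \ref{prop:inside} and \ref{prop:outside}, limit trajectories are unbroken and their cylinders are regular. So we may count them in place of the perturbed trajectories. Those with $a=l=0$ contain no nontrivial Floer cylinder. They give $d_Y$ and, by Proposition \ref{prop:inside}(c), the identity continuation map.

In the other cases, each family $S^1\times Z$ modulo $\R$ is a torus with coordinates $(\vartheta,t)$. Trivialize $Y$ over $W^u(p)$ and $W^s(q)$ by the sections $W^u(\hat p)$ and $W^s(\check q)$. The contribution of the torus is then the degree of the map $(\ev_-,\ev_+)$ to $S^1\times S^1$. Rotating the domain turns $\ev_\pm$ with speed $m_\pm$. So this map is homotopic to
\[
(\vartheta,t)\longmapsto(j\vartheta+m_-t,\ j\vartheta+m_+t),
\]
where $j=1$ in cases (A) and (B), and $j=\kappa$ in case (C). The contribution is therefore $j(m_--m_+)$ times the sign of the family, up to a common sign. That sign comes from the conventions for fiber products, and depends only on $n$ and the parity of $|p|$. The three cases give
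\[
\text{(A)}\ \ \sgn(v)\,k\omega(v),\qquad\text{(B)}\ \ -1,\qquad\text{(C)}\ \ \sgn(w)\,\kappa^2 .
\]

It remains to compare the common sign with the sign in the Gysin sequence. The latter is universal too, so it can be read off from an example with a circle of flow lines from $p$ to $q$, where $|q|=|p|+2$. Such a circle sweeps out a sphere $v(s,t)$. The flow lines in $Y$ above it form a torus, oriented by the same rule as in case (A). Choose a lift of $v|_Z$ by flow lines, with winding numbers $m_\pm$ at its ends. Then $m_--m_+=\deg v^*\widehat E=k\omega(v)$, and the computation for (A) applies unchanged. Its result $\sgn(v)\,k\omega(v)$ is the contribution of this circle to the cup product with $k[\omega_D]_\Z$. So the two signs agree.
\end{proof}

\section{Completion and the exact sequence}

\begin{prop}\label{prop:limit}
For $K=\partial U_\rho$, the complex in \eqref{eq:SH} is $\widehat C=\CM(Y)\otimes\widehat\Gamma_\rho$ with the differential $d_C$.
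\end{prop}

\begin{proof}
Put $\val(\tilde p\,T^aS^l)=(1-\rho)am_M+\rho l/k$. For fixed $m$, the level $x$ of $Y_m$ tends to $\rho$ as $i\to\infty$. By convexity, $0\le\mu_ih(x)\le|m||x-\rho|/k$ there. So by \eqref{eq:key}, the action of each lower generator converges to its value under $\val$.

Fix $b$ outside the countable set of these values. For $c>0$, let $\mathcal F_c$ denote the span of the generators with $\A^0,\A^1\ge-c$. By Lemma \ref{lem:three}(c), the subcomplexes $\mathcal F_c\CF_{<b}(H_i)$ are preserved by continuation maps. They exhaust $\CF_{<b}(H_i)$.

For $i\ge\max(b,c)$, their generators lie in the $i$-th window and hence are lower. By \eqref{eq:key}, their exponents $(a,l)$ lie in a finite set independent of $i$. For large $i$, Theorem \ref{thm:boundary} therefore identifies $\mathcal F_c\CF_{<b}(H_i)$ with $\mathcal F_cC_{\val<b}$, and the continuation maps with the identity. Taking the union over $c$ gives
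\[
\varinjlim_i\CF_{<b}(H_i)=C_{\val<b},
\]
compatibly with the projections in $b$. The inverse limit is the completion of $C$ with respect to $\val$.

If $m_M=0$, each degree contains finitely many generators and there is nothing to complete. Otherwise $\nu a+l$ is bounded in each degree, so that
\[
\val=\frac{\tau(\rho-\rho_\crit)}{k(\tau-k)}\,l+O(1).
\]
The completion thus allows infinite sums with $l\to+\infty$ if $\rho>\rho_\crit$, with $l\to-\infty$ if $\rho<\rho_\crit$, and none if $\rho=\rho_\crit$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The generators $\check p$ span a subcomplex of $\widehat C$. Both it and the quotient are shifted copies of $\CM(D)\otimes\widehat\Gamma_\rho$. By Theorem \ref{thm:boundary}, (F1) and (F3), the associated long exact sequence is
\[
\cdots\to\QH^{*-2}(D;\widehat\Gamma_\rho)\xrightarrow{\ \pm(e_M-S)\ }\QH^*(D;\widehat\Gamma_\rho)\to\SH_M^{*-n}(\partial U_\rho)\to\cdots .
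\]

We claim that multiplication by $e_M-S$ is injective. An element $\sum z_lS^l$ of the kernel, with $z_l\in\QH^*(D;\Gamma)$, satisfies $z_l=e_Mz_{l+1}$ for all $l$. If $\rho\le\rho_\crit$, then $z_l=0$ for $l\gg0$, and so for all $l$. If $\rho>\rho_\crit$, then $z_l=0$ for $l\ll0$, so each $z_l$ is killed by a power of $e_M$. The $\Gamma$-module $\QH^*(D;\Gamma)$ is Noetherian, so a single power $e_M^r$ kills them all. Then $z_l=e_M^rz_{l+r}=0$.

Hence $\SH_M^{*-n}(\partial U_\rho)$ is the cokernel of $e_M-S$. The automorphism $S\mapsto-S$ of $\widehat\Gamma_\rho$ turns this cokernel into the quotient in the theorem.
\end{proof}

\section{A computation}

Let $D\subset(\CP^2,\omega_{\rm FS})$ be a smooth conic. Then $k=\kappa=2$ and $\nu=1$. The tangent line at a point gives $N_1(M,D)=1$. With $\beta$ the positive generator of $\mathrm H^2(D;\Z)$,
\[
\QH^*(D;\Gamma)=\Z[\beta,T,T^{-1}]/(\beta^2-T^2),\qquad e_M=4\beta+4T .
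\]
The following replaces the case $n=2$ of \cite[Proposition 5.3]{JK26}.

\begin{prop}
For the conic, $\SH^*_{\CP^2}(\partial U_\rho)$ vanishes in odd degrees. In each even degree it is $0$ for $\rho<\frac23$, it is $\Z[\frac12]$ for $\rho=\frac23$, and it is the group $\Q_2$ of $2$-adic numbers for $\rho>\frac23$.
\end{prop}

\begin{proof}
In the quotient of Theorem \ref{thm:main}, the element $4(\beta+T)=-S$ is invertible. As $(\beta+T)(\beta-T)=0$, we get $\beta=T$. So the quotient is $\widehat\Gamma_\rho/(8T+S)$. With $z=S/T$, each even degree part is the quotient of $\Z((z^{-1}))$, $\Z[z,z^{-1}]$ or $\Z((z))$ by $z+8$.
\end{proof}

\begin{prop}\label{prop:false}
Theorem \ref{thm:main} is false if $e_M$ is replaced by $e'=k[\omega_D]_\Z+kN_1(M,D)T$.
\end{prop}

\begin{proof}
The conic satisfies the hypotheses both for $\omega_{\rm FS}$, with $(k,\tau,m_M)=(2,3,1)$, and for $2\omega_{\rm FS}$, with $(k,\tau,m_M)=(1,\frac32,2)$. Rescaling the form changes neither the set $\partial U_{\rho_\crit}$ nor its relative symplectic cohomology. The formula with $e'$ would identify this group with the localization $\QH^*(D;\Gamma)[1/e']$.

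For $\omega_{\rm FS}$ we have $e'=4\beta+2T$, so $2$ is invertible in the localization. For $2\omega_{\rm FS}$ we have $e'=4\beta+T$. This is already a unit modulo $2$, so the localization is nonzero modulo $2$. The two groups are not isomorphic.
\end{proof}

\begin{remark}
We mention two checks on the value $\kappa^2$; neither is used above.

First, the part of the boundary operator that avoids $D$ computes the Rabinowitz Floer homology of $M\setminus D$, compare \cite[Theorem 1.1]{BKK24}. For the conic this is nonzero over $\Q$, since the complement is double covered by a cotangent disk bundle of $S^2$. So $e_M$ cannot be invertible over $\Q$. This holds for $4\beta+4T$ and fails for $4\beta+2T$.

Second, a hypersurface of degree $n$ in $\CP^n$ has $N_1(M,D)=(n-1)!$, so \eqref{eq:e} gives $e_M=n([\omega_D]_\Z+n!\,T)$. The class in parentheses is the shifted hyperplane class in Givental's relation for this hypersurface \cite{Giv96}.
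\end{remark}

\end{document}
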